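# Communication Against a Jammer with Channel-State Information at the Transmitter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study deterministic codes for a channel that has both a random state and a jammer. The transmitter knows the state sequence noncausally. The jammer knows the code, but not the message or the state. For the additive white Gaussian noise (AWGN) channel with input power $P$, state variance $T$, jamming power $\Lambda$, and noise variance $\sigma^2$, we prove that the capacity is
$$\frac12\log\Big(1+\frac{P^*}{\Lambda+\sigma^2}\Big),\qquad P^*=\Big(P-\frac{((\Lambda-P-T)^+)^2}{4T}\Big)^+ .$$
This closes the gap left by Sarwate and Gastpar in 2008. We also find the capacity when the jammer has a noisy view of the state. For discrete memoryless channels (DMCs) with cost constraints, we give upper and lower bounds. They meet, except at one value of the jamming budget, whenever the jammer's cost is determined by the channel that it induces.

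## I. Introduction

An arbitrarily varying channel [1] models communication in the presence of a jammer who knows the code. If the transmitter and the receiver share no randomness, the jammer can send a counterfeit transmission that the receiver cannot tell from the true one. This attack is called symmetrization. Csiszár and Narayan found its effect on the capacity of DMCs [2] and of the AWGN channel [3]. In the latter case the capacity is zero if $\Lambda\ge P$. Otherwise it equals the capacity with shared randomness [4], which is $\frac12\log(1+P/(\Lambda+\sigma^2))$.

Suppose that the channel also has an independent and identically distributed (IID) state, and that the transmitter has noncausal channel-state information (CSI), as in [5], [6]. Sarwate and Gastpar [7], [8] posed this problem for the AWGN channel and discovered that the state can increase the capacity. They showed that the shared-randomness capacity is achieved if
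$$\Lambda<\frac{(P+\alpha_0T)^2}{P+\alpha_0^2T},\qquad \alpha_0=\frac{P}{P+\Lambda+\sigma^2},\tag{1}$$
and that the capacity is zero if $\Lambda>(\sqrt P+\sqrt T)^2$. In between they obtained bounds that do not meet. To our knowledge, the gap has remained open.

We close it using an idea from the work of Lee, Wang, Khisti, and Wornell [9] on covert communication. They observed that CSI lets the transmitter treat the state as part of its own signal, and so choose the distribution that an adversary faces. Their transmitter cancels part of the state and puts a dirty-paper codeword in its place. Likelihood encoding [10] makes the resulting distribution tractable, and their converse reads the input–state correlation off the output power. There the aim is to imitate silence. Here it is to produce a signal that the jammer cannot afford to imitate.

The scheme of [8] also correlates the input with the state. It requires, however, that the component of $X+S$ along the auxiliary codeword have more power than the jammer. We show that the *whole* power of $X+S$ counts. Our transmitter cancels the state completely at about $\sqrt n$ positions, which depend on the message. The jammer cannot forge such quiet positions, because it does not know the state. For DMCs, the analogous device is to reveal the input–state pair in a small fraction of the codeword symbols.

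Several other works are related to ours. Budkuley, Dey, and Prabhakaran [11] found the capacity with shared randomness when the jammer knows the state. Chen and Boche [12] gave lower bounds, tight in some cases, for joint message and state transmission over jammed DMCs with deterministic codes. Ahlswede [13] treated a different model, in which the transmitter knows the jamming sequence. We remove shared randomness by a form of Ahlswede's elimination technique [14], applied with a net of jamming vectors as in [8]. Message-dependent noise levels were used for keyless authentication in [15].

Section II describes the model, and Section III states the results for DMCs. Sections IV and V prove them. Section VI treats a binary channel and then the AWGN channel, and Section VII lists what remains open.

## II. Problem Formulation

The channel has finite input, state, jamming, and output alphabets $\mathcal X,\mathcal S,\mathcal J,\mathcal Y$, and a memoryless law $W(y|x,s,j)$. The state is IID with a probability mass function (PMF) $P_S$ of full support. The input and jamming costs $b(x)$ and $\ell(j)$ both have minimum zero. The cost of a sequence is the average cost of its symbols. We fix budgets $B>0$ and $\Lambda>0$, and call $j^n$ *admissible* if $\ell(j^n)\le\Lambda$. Logarithms are natural.

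A code of rate $R$ has a message $M$ that is uniform on a set $\mathcal M$ of at least $e^{nR}$ elements. A deterministic encoder maps $(M,S^n)$ to $X^n$, with $b(X^n)\le B$ always. A deterministic decoder maps $Y^n$ to $\hat M$. The error probability is
$$P_e^{(n)}=\max_{j^n\text{ admissible}}\Pr(\hat M\ne M\mid j^n).$$
The capacity $C$ is the supremum of the rates at which $P_e^{(n)}\to0$ is possible. If the jammer draws $J^n$ at random, independently of $(M,S^n)$, then
$$\Pr(\hat M\neq M)\le P_e^{(n)}+\Pr(\ell(J^n)>\Lambda).\tag{2}$$

Following [2], a *symmetrizer* of a channel $V(y|a,j)$ is a conditional PMF $\tau(j|a)$ such that
$$\sum_j\tau(j|a')V(y|a,j)=\sum_j\tau(j|a)V(y|a',j)\qquad\text{for all }a,a',y.\tag{3}$$
For an input PMF $P_A$, define
$$\lambda(P_A,V)=\min_\tau\sum_{a,j}P_A(a)\tau(j|a)\ell(j),$$
where the minimum is over symmetrizers. If there is none, then $\lambda\equiv\infty$. Otherwise $\lambda$ is concave and continuous in $P_A$. We regard $W$ as a channel whose input is the pair $a=(x,s)$.

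## III. Main Results for DMCs

Let $\mathcal P$ be the set of PMFs $P_{XS}$ with marginal $P_S$ and $\mathrm E[b(X)]\le B$. Let $\mathcal Q$ be the set of PMFs $q$ on $\mathcal J$ with $\sum_jq(j)\ell(j)\le\Lambda$. Write $W_q(y|x,s)=\sum_jq(j)W(y|x,s,j)$, and define
$$F(P_{XS},q)=\max_{P_{U|XS}}\big(I(U;Y)-I(U;S)\big),$$
where $Y$ is generated from $(X,S)$ by $W_q$. By the support lemma [16], it suffices to take $|\mathcal U|\le|\mathcal X||\mathcal S|$. In particular, $F$ is jointly continuous.

### A. Upper and Lower Bounds

**Theorem 1.** *The capacity satisfies*
$$C\le\max_{P_{XS}\in\mathcal P:\ \lambda(P_{XS},W)\ge\Lambda}\ \min_{q\in\mathcal Q}F(P_{XS},q),\tag{4}$$
*where a maximum over the empty set is zero.*

Given $P_{U,X|S}$, let $\mathcal U$ be the support of $U$, and define
$$W_U(y|u,j)=\sum_{x,s}P_{XS|U}(x,s|u)W(y|x,s,j).$$

**Theorem 2.** *If $\mathcal U$ is finite, $\mathrm E[b(X)]<B$, and $\lambda(P_U,W_U)>\Lambda$, then*
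$$C\ge\min_{q\in\mathcal Q}I(U;Y)-I(U;S).\tag{5}$$

### B. Capacity

**Theorem 3.** *Suppose that, for all PMFs $q$ and $q'$ on $\mathcal J$,*
$$W_q=W_{q'}\quad\Longrightarrow\quad\sum_jq(j)\ell(j)=\sum_jq'(j)\ell(j).\tag{6}$$
*If $\max_{P_{XS}\in\mathcal P}\lambda(P_{XS},W)\neq\Lambda$, then equality holds in (4).*

*Remark 1.* Condition (6) holds if the channels $W(\cdot|\cdot,\cdot,j)$, $j\in\mathcal J$, are affinely independent. This is the generic situation when $|\mathcal J|\le|\mathcal X||\mathcal S|(|\mathcal Y|-1)+1$. Both hypotheses of Theorem 3 hold if the jammer is unconstrained, that is, if $\ell\equiv0$. In that case $C=0$ if $W$ has a symmetrizer, and $C=\max_{\mathcal P}\min_qF$ otherwise.

*Remark 2.* For $|\mathcal J|=1$, the right-hand side of (4) is the Gelfand–Pinsker formula [5]. For $|\mathcal S|=1$, it is the Csiszár–Narayan formula [2], which excludes the same boundary value of $\Lambda$.

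## IV. Proof of the Upper Bound

*Proof of Theorem 1.* Take codes of rate $R>0$ with $P_e^{(n)}\to0$, and put $A_i=(X_i,S_i)$. The average over $i$ of the PMFs of $A_i$ is some $\bar P_n\in\mathcal P$. Pass to a subsequence along which $\bar P_n\to\bar P$.

We first show that $\lambda(\bar P,W)\ge\Lambda$. If not, there are a symmetrizer $\tau$ and a $\delta>0$ such that $c(a)=\sum_j\tau(j|a)\ell(j)$ has mean below $\Lambda-2\delta$ under $\bar P$. Call $a^n$ *cheap* if $\frac1n\sum_ic(a_i)\le\Lambda-\delta$. By Markov's inequality, for large $n$ the sequence $A^n$ is cheap with probability $\pi_n\ge\delta/(\Lambda-\delta)$.

Let the jammer draw an independent copy $(M',A'^n)$ of $(M,A^n)$, and then draw each $J_i$ from $\tau(\cdot|A_i')$. By (3), the joint law of $(M,A^n)$, $(M',A'^n)$, and $Y^n$ is unchanged when the two copies are exchanged.

Let $\mathcal E$ be the event that both sequences are cheap and $M\neq M'$. On $\mathcal E$, the events $\hat M=M$ and $\hat M=M'$ are disjoint and equally likely. When $A'^n$ is cheap, $J^n$ is admissible with probability $1-o(1)$, by Chebyshev's inequality. Therefore
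$$P_e^{(n)}\ge\tfrac12\Pr(\mathcal E)-o(1)\ge\tfrac12\big(\pi_n^2-|\mathcal M|^{-1}\big)-o(1),\tag{7}$$
which is a contradiction.

Next let $J^n$ be IID according to a PMF $q$ of cost strictly below $\Lambda$. By (2), the code is reliable on the channel $W_q$. The Gelfand–Pinsker converse [5], [16, Ch. 7] gives
$$nR\le\sum_{i=1}^n\big(I(U_i;Y_i)-I(U_i;S_i)\big)+o(n),\qquad U_i=(M,Y^{i-1},S_{i+1}^n).$$
Include a uniform time index in the auxiliary variable. This index is independent of the state, so $R\le F(\bar P_n,q)+o(1)$, and hence $R\le F(\bar P,q)$. By continuity, this extends to all $q\in\mathcal Q$. ∎

## V. Proof of the Lower Bounds

As in [9], likelihood encoding lets us analyze the code as if the state had been generated from the codeword. The channel then becomes an ordinary jammed channel with input $U$. We use two lemmas, and prove the second at the end of the section.

**Lemma 4.** *Let $(U,S)$ be finite-valued or nondegenerate Gaussian, and let $R'>I(U;S)$. Draw $\lceil e^{nR'}\rceil$ codewords $u^n(l)$ independently from $P_U^{\times n}$. Consider two experiments.*

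- *In the real experiment, $S^n\sim P_S^{\times n}$, and $L=l$ with probability proportional to $P_{S|U}^{\times n}(S^n|u^n(l))$.*
- *In the ideal experiment, $L$ is uniform, and $S^n\sim P_{S|U}^{\times n}(\cdot|u^n(L))$.*

*The total variation distance between the two laws of $(L,S^n)$, averaged over the codewords, tends to zero.*

*Proof.* If all likelihoods vanish, choose $L$ arbitrarily. The two experiments have the same conditional law of $L$ given $S^n$. The distance therefore equals that between the two laws of $S^n$. The soft covering theorem [17, Theorem 4], [18, Corollary VII.4] states that the expectation of this distance vanishes when $R'>I(U;S)$. ∎

**Lemma 5.** *Let $V(y|u,j)$ be a finite channel, and let $P_U$ have full support. Suppose that $\lambda(P_U,V)>\Lambda$ and $0<\rho<\min_{q\in\mathcal Q}I(U;Y)$. Draw $N$ codewords independently from $P_U^{\times n}$, where $\frac1n\log N\to\rho$. There is a sequence $\delta_n\to0$ such that, with probability tending to one, some decoder recovers a uniformly chosen index with error probability at most $\delta_n$ under every admissible $j^n$.*

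*Proof of Theorem 2.* Let $R>0$ be below the right-hand side of (5). Choose $R'>I(U;S)$ with $R+R'<\min_{q\in\mathcal Q}I(U;Y)$.

*1) Codebook generation.* For each of $\lceil e^{nR}\rceil$ messages $m$, draw $\lceil e^{nR'}\rceil$ codewords $u^n(m,l)$ independently from $P_U^{\times n}$.

*2) Encoding.* Given $(m,s^n)$, choose $L$ as in the real experiment of Lemma 4. Draw each $X_i$ from $P_{X|U,S}(\cdot|u_i(m,L),s_i)$. If $b(X^n)>B$, replace $X^n$ by a sequence of zero cost.

*3) Decoding.* Estimate $(M,L)$ by the decoder of Lemma 5, with $V=W_U$ and $\rho=R+R'$.

*4) Reliability and cost analysis.* For a given codebook, let $d_1$ be the distance in Lemma 4, averaged over the messages. Let $d_2$ be the probability of a replacement in the ideal experiment. Neither quantity depends on the jammer. Lemma 4 gives $\mathrm E[d_1]\to0$. Averaged over codebooks, the ideal input before replacement is IID with mean cost below $B$, so $\mathrm E[d_2]\to0$.

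In the ideal experiment without replacement, $(M,L)$ is uniform, and $Y^n$ is the output of $W_U$ with input $u^n(M,L)$. By Lemma 5 and Markov's inequality, there are codebooks for which the real error probability is at most $\delta_n+d_1+d_2=o(1)$ under every admissible $j^n$.

*5) Removing the encoder's randomness.* For each message separately, draw the encoder's random variables once and then fix them. For a given $j^n$, the resulting error probabilities of the messages are independent variables in $[0,1]$. By Hoeffding's inequality, their average exceeds its mean by $1/n$ with probability at most $\exp(-2|\mathcal M|/n^2)$. A union bound over the $|\mathcal J|^n$ jamming sequences yields a deterministic code. ∎

*Proof of Theorem 3.* If $\max_{\mathcal P}\lambda<\Lambda$, Theorem 1 gives $C=0$. Assume now that $\max_{\mathcal P}\lambda>\Lambda$. A small perturbation of the maximizer gives a $P^\circ\in\mathcal P$ with full support, input cost below $B$, and $\lambda(P^\circ,W)>\Lambda$. Let $P^\star$ attain the maximum in (4), and denote that maximum by $\bar C$.

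Fix $(X,S)\sim P^\star$, and let $f(U,q)=I(U;Y)-I(U;S)$ for finite-valued $U$. This function is continuous and convex in $q$ on the compact convex set $\mathcal Q$. Any convex combination of $f(U_1,\cdot)$ and $f(U_2,\cdot)$ is again of the form $f(U,\cdot)$: choose between $U_1$ and $U_2$ independently of $(X,S)$, and record the choice in $U$. Under these conditions, Fan's minimax theorem [19] gives
$$\sup_U\min_qf(U,q)=\min_q\sup_Uf(U,q)=\bar C.$$
Given $\epsilon\in(0,1)$, choose $U$ with $\min_qf(U,q)\ge\bar C-\epsilon$.

Define a new auxiliary variable $\tilde U$ on the disjoint union of $\mathcal U$ and $\mathcal X\times\mathcal S$, as follows.

- With probability $1-\epsilon$, draw $(U,X,S)$ as above and set $\tilde U=U$.
- With probability $\epsilon$, draw $(X,S)\sim P^\circ$ and set $\tilde U=(X,S)$.

The choice between the two cases is independent of $S$. The new law of $(X,S)$ is $\tilde P=(1-\epsilon)P^\star+\epsilon P^\circ$. Its input cost is below $B$, and concavity gives $\lambda(\tilde P,W)>\Lambda$. Conditioning on the choice shows that, for every $q\in\mathcal Q$,
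$$I(\tilde U;Y)-I(\tilde U;S)\ge(1-\epsilon)(\bar C-\epsilon)-\epsilon H(S).\tag{8}$$

Let $\tau$ be any symmetrizer of $W_{\tilde U}$. Its restriction to $\mathcal X\times\mathcal S$ is a symmetrizer of $W$. For any value $u$ of $\tilde U$, let $P(a'|u)$ be the conditional PMF of $(X,S)$. Applying (3) twice gives, for all $a\in\mathcal X\times\mathcal S$ and all $y$,
$$\begin{aligned}\sum_j\tau(j|u)W(y|a,j)&=\sum_{a'}P(a'|u)\sum_j\tau(j|a)W(y|a',j)\\&=\sum_j\Big(\sum_{a'}P(a'|u)\tau(j|a')\Big)W(y|a,j).\end{aligned}$$
By (6), the PMFs $\tau(\cdot|u)$ and $\sum_{a'}P(a'|u)\tau(\cdot|a')$ have the same cost. Averaging over $u$ yields
$$\lambda(P_{\tilde U},W_{\tilde U})\ge\lambda(\tilde P,W)>\Lambda.$$
Thus Theorem 2 applies to $\tilde U$. Letting $\epsilon\to0$ in (8) completes the proof. ∎

*Proof of Lemma 5.* The decoder is that of [2]. We give a full proof because we need a statement about most IID codebooks. Boldface letters denote sequences, $\hat P$ denotes a joint type, and $\hat I$ denotes empirical mutual information. Put
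$$\Delta(\mathbf u,\mathbf j,\mathbf y)=D\big(\hat P_{\mathbf u\mathbf j\mathbf y}\,\big\|\,P_U\times\hat P_{\mathbf j}\times V\big).$$
Fix a small $\eta>0$. Given $\mathbf y$, call an index $i$ a *candidate* if $\Delta(\mathbf u_i,\mathbf j,\mathbf y)\le\eta$ for some admissible $\mathbf j$. *Accept* $i$ if some such $\mathbf j$ also satisfies $\hat I(\mathbf u_i,\mathbf y;\mathbf u_{i'}|\mathbf j)\le\eta$ for every other candidate $i'$. By Pinsker's inequality and uniform continuity, for small $\eta$ every candidate satisfies
$$\hat I(\mathbf u_i;\mathbf y)\ge\rho+3\eta.\tag{9}$$

We claim that, for small $\eta$, at most one index is accepted. Suppose that $i$ and $i'$ are accepted, with sequences $\mathbf j$ and $\mathbf j'$. Let $(U,U',J,J',Y)$ have the joint type of $(\mathbf u_i,\mathbf u_{i'},\mathbf j,\mathbf j',\mathbf y)$. The chain rule gives
$$D\big(\hat P_{UU'JY}\,\big\|\,P_U\times\hat P_{U'J}\times V\big)=\Delta(\mathbf u_i,\mathbf j,\mathbf y)+I(U,Y;U'|J)\le2\eta,$$
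and the same holds with primed and unprimed variables exchanged.

If this occurred for arbitrarily small $\eta$, the joint types would have a limit point under which both factorizations are exact. Then $U$ and $U'$ would be independent with law $P_U$, and
$$\sum_jP_{J|U'}(j|u')V(y|u,j)=\sum_jP_{J'|U}(j|u)V(y|u',j).$$
The average of $P_{J|U'}$ and $P_{J'|U}$ would be a symmetrizer of cost at most $\Lambda$. This contradicts $\lambda(P_U,V)>\Lambda$ and proves the claim. The decoder outputs the accepted index, if there is one.

Now fix an admissible $\mathbf j$, and set $t(\mathbf u')=\max\{\eta,\ \rho+3\eta-\hat I(\mathbf u';\mathbf j)\}$. Note that
$$\hat I(\mathbf u';\mathbf y)\le\hat I(\mathbf u';\mathbf j)+\hat I(\mathbf u,\mathbf y;\mathbf u'|\mathbf j).$$
By this and (9), if $i$ is sent and is not accepted, then either $\Delta(\mathbf u_i,\mathbf j,\mathbf Y)>\eta$, or
$$\hat I(\mathbf u_i,\mathbf Y;\mathbf u_{i'}|\mathbf j)\ge t(\mathbf u_{i'})\tag{10}$$
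for some $i'\ne i$. Given the codebook, let $e_i^-$ be the probability that $\Delta>\eta$ or that (10) holds for some $i'<i$. Define $e_i^+$ in the same way with $i'>i$. The error probability is at most $\frac1N\sum_i(e_i^-+e_i^+)$.

A conditional type class has probability at most $e^{-nd}$, where $d$ is the conditional relative entropy between the type and the true law [20, Lemma 2.6]. There are polynomially many types. Hence there is a polynomial $c_n$ such that, for $\mathbf U\sim P_U^{\times n}$, its output $\mathbf Y$, and any fixed $\mathbf u'$ and $t$,
$$\Pr(\Delta>\eta)\le c_ne^{-n\eta},\qquad\Pr\big(\hat I(\mathbf U,\mathbf Y;\mathbf u'|\mathbf j)\ge t\big)\le c_ne^{-nt},\qquad\mathrm E\big[e^{n\hat I(\mathbf U;\mathbf j)}\big]\le c_n.$$
Put $\Psi=\sum_{i'}e^{-nt(\mathbf u_{i'})}$. The first two bounds give
$$\mathrm E[e_i^-\mid\mathbf u_1,\dots,\mathbf u_{i-1}]\le c_n(e^{-n\eta}+\Psi).$$
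The variable $e^{n\eta}\Psi$ is a sum of independent variables in $[0,1]$. By the third bound, its mean is at most $Nc_ne^{-n(\rho+2\eta)}$, which is at most one for large $n$. The Chernoff bound gives
$$\Pr(\Psi>e^{-n\eta/2})\le\exp(2-e^{n\eta/2}).$$

Since $e_i^-$ depends only on $\mathbf u_1,\dots,\mathbf u_i$, Azuma's inequality applies. It shows that $\frac1N\sum_ie_i^-$ exceeds the average of the conditional expectations by $1/n$ with probability at most $\exp(-N/(2n^2))$. The same argument, in reverse order, applies to $e_i^+$.

All these exceptional probabilities are doubly exponentially small. A union bound over $\mathbf j$ proves the lemma, with $\delta_n=4c_ne^{-n\eta/2}+2/n$. ∎

## VI. Examples

### A. The Binary Additive Channel

Let $Y=X\oplus S\oplus J$, where $S$ is Bernoulli with parameter $p\in(0,\frac12]$. Both costs are Hamming weights, and $\Lambda<\frac12$. Condition (6) holds.

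By (3), the symmetrizers are the rules $J=x\oplus s\oplus E$, where $E$ is an independent bit of any fixed bias. Hence $\lambda(P_{XS},W)=\min\{\theta,1-\theta\}$, where $\theta=\Pr(X\oplus S=1)$. The maximum of this over $\mathcal P$ is $\min\{p+B,\frac12\}$. Thus $C=0$ if $\Lambda>p+B$.

If $\Lambda<p+B$, take a bit $U$ independent of $S$, and let $X=U(1-S)$. Choose $\Pr(U=1)>0$ so that the input cost is at most $B$ and $\Lambda<\theta\le\frac12$. Then $I(U;S)=0$, and $I(U;Y)>0$ for every $q\in\mathcal Q$. Theorem 3 gives $C>0$. Without CSI, the capacity is already zero when $\Lambda>B$ [2].

### B. The AWGN Channel

Let
$$Y^n=X^n+S^n+j^n+Z^n,$$
where $S^n$ and $Z^n$ are independent and IID, with laws $\mathcal N(0,T)$ and $\mathcal N(0,\sigma^2)$. The constraints are $\|X^n\|^2\le nP$ and $\|j^n\|^2\le n\Lambda$. All four parameters are positive. Codes and capacity are defined as in Section II. This is the model of [7], [8].

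**Theorem 6.** *Let $\gamma^*=(\Lambda-P-T)^+/(2T)$ and $P^*=(P-\gamma^{*2}T)^+$. Then*
$$C=\frac12\log\Big(1+\frac{P^*}{\Lambda+\sigma^2}\Big).$$

We prove a more general result, in which the jammer observes the state through Gaussian noise. After scaling, its observation is
$$O_i=\kappa S_i+\Xi_i,\qquad\kappa=1-D/T,$$
where $0<D\le T$ and $\Xi^n$ is independent IID $\mathcal N(0,\kappa D)$ noise. With this scaling, $\mathrm E[S_i|O_i]=O_i$ and $\operatorname{Var}(S_i|O_i)=D$. The transmitter does not see $O^n$. The jammer may choose $j^n$ as a function of $O^n$, so
$$P_e^{(n)}=\mathrm E\Big[\sup_{j^n}\Pr(\hat M\ne M\mid O^n,j^n)\Big].$$

**Theorem 7.** *Let*
$$v(\gamma)=P-\gamma^2T+(1+\gamma)^2D,\qquad\mathcal G=\big\{\gamma\in[0,\sqrt{P/T}):v(\gamma)>\Lambda\big\}.$$
*If $\mathcal G$ is empty, then $C=0$. Otherwise, with $\gamma^*=\inf\mathcal G$,*
$$C=\frac12\log\Big(1+\frac{P-\gamma^{*2}T}{\Lambda+\sigma^2}\Big).$$

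For $D=T$ the observation is zero and $v(\gamma)=P+T+2\gamma T$. Theorem 6 is this special case.

*Remark 3.* Theorem 6 has three regimes.

- For $\Lambda\le P+T$, the shared-randomness capacity is achieved.
- For $P+T<\Lambda<(\sqrt P+\sqrt T)^2$, the capacity is positive but strictly smaller. This regime has no counterpart in [3].
- For $\Lambda\ge(\sqrt P+\sqrt T)^2$, the capacity is zero.

For example, take $P=\sigma^2=1$ and $T=100$. Condition (1) fails for every $\Lambda\ge23$. In fact the shared-randomness capacity is achieved up to $\Lambda=101$, and the capacity is positive for all $\Lambda<121$.

*Remark 4.* If the input has power $P$ and $X+S$ is to have power $G$, then the part of the input that is uncorrelated with the state has power $P-(G-P-T)^2/(4T)$. Covertness forces $G=T$, which gives the formula of [9] for $P\le2T$. Jamming forces $G\ge\Lambda$, which gives Theorem 6.

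*Achievability proof of Theorem 7.* Fix $\gamma\in\mathcal G$. Fix $P_0\in(0,P-\gamma^2T)$ close enough to the right endpoint that
$$v_0:=P_0+(1+\gamma)^2D>\Lambda.$$
It suffices to achieve every $R<\frac12\log(1+P_0/(\Lambda+\sigma^2))$.

We may assume that $n=r^2$ for a prime $r\ge5$. Indeed, for general $n$, use only $r^2$ coordinates, where $r$ is the largest prime not exceeding $\sqrt n$. Then $r^2/n\to1$, and the two strict inequalities above survive a slight increase of $\Lambda$ and $R$.

Let $X^*\sim\mathcal N(0,P_0)$ be independent of $S$. Following [6] and [9], put
$$\alpha=\frac{P_0}{P_0+\Lambda+\sigma^2},\qquad U=X^*+\alpha(1+\gamma)S,\qquad A=X^*+(1+\gamma)S.$$
Write $\sigma_U^2=\operatorname{Var}(U)$ and $d=(1-\alpha)^2P_0+\alpha^2(\Lambda+\sigma^2)$. Then
$$I(U;S)=\frac12\log\frac{\sigma_U^2}{P_0},\qquad\frac{P_0}{d}=1+\frac{P_0}{\Lambda+\sigma^2}.$$
We can therefore choose $R'>I(U;S)$ and $\delta\in(0,\sigma_U^2)$ such that
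$$R+R'<\frac12\log\frac{\sigma_U^2}{d+\delta}-\frac{\delta}{2\sigma_U^2}.\tag{11}$$
Since $v_0>\Lambda$, we can also choose a small $\omega>0$ with $1-\omega^2\Lambda/2>e^{-\omega^2v_0/2}$. Set
$$\mu_1=e^{-\omega^2\sigma^2/2}(1-\omega^2\Lambda/2),\qquad\mu_0=e^{-\omega^2(v_0+\sigma^2)/2},\qquad g=\mu_1-\mu_0>0.$$

*1) Codebook generation.* Identify the $n$ coordinates with $\mathbb F_r^2$. The message is a pair $(k,m)$. The *seed* $k$ is one of the $n^2$ polynomials over $\mathbb F_r$ of degree at most three, and $m$ takes $\lceil e^{nR}\rceil$ values. The *quiet set* of $k$ is its graph,
$$H_k=\{(x,k(x)):x\in\mathbb F_r\}.$$
Each quiet set has $r$ points, and two distinct quiet sets share at most three. For each $(k,m)$, draw $\lceil e^{nR'}\rceil$ codewords $u^n(k,m,l)$ independently from $\mathcal N(0,\sigma_U^2I)$.

*2) Encoding.* Choose $L$ as in the real experiment of Lemma 4. Let $U^n=u^n(k,m,L)$ and $X_i^*=U_i-\alpha(1+\gamma)S_i$. Send
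$$X_i=\begin{cases}-S_i,&i\in H_k,\\X_i^*+\gamma S_i,&i\notin H_k.\end{cases}$$
Thus $X_i+S_i$ is zero on $H_k$ and equals $A_i$ elsewhere. If the power constraint is violated, send the zero sequence instead.

*3) Decoding.* First choose the seed $\hat k$ that maximizes
$$\Phi_{k'}=\frac1r\sum_{i\in H_{k'}}\cos(\omega Y_i).$$
Then find the unique $\hat m$ for which some $u^n=u^n(\hat k,\hat m,l)$ satisfies
$$\|u^n\|^2\ge n(\sigma_U^2-\delta),\qquad\|u^n-\alpha Y^n\|^2\le n(d+\delta).\tag{12}$$

*4) Reliability and power analysis.* Fix a jamming strategy $J^n=j^n(O^n)$ that does not depend on the codebook, and average over codebooks. All bounds below are uniform in the strategy.

By Lemma 4, we may work in the ideal experiment at a cost of $o(1)$. There $(X^*_i,S_i)$ is IID with the law specified above, and the codewords of the other messages are independent of $Y^n$. The input power tends in probability to $P_0+\gamma^2T<P$. We may therefore ignore the replacement by zero.

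Consider the seed first. Given $(k,O^n)$, the outputs are independent Gaussians. On $H_k$ they have mean $J_i$ and variance $\sigma^2$. Elsewhere they have variance $v_0+\sigma^2$. A Gaussian $G$ satisfies
$$\mathrm E[\cos(\omega G)]=\cos(\omega\,\mathrm E[G])\,e^{-\omega^2\operatorname{Var}(G)/2}.$$
Hence
$$\mathrm E[\Phi_{k'}\mid k,O^n]\le\mu_0+3/r\quad\text{for }k'\ne k,\tag{13}$$
$$\mathrm E[\Phi_k\mid k,O^n]=e^{-\omega^2\sigma^2/2}\cdot\frac1r\sum_{i\in H_k}\cos(\omega J_i).\tag{14}$$

The seed is uniform and independent of $O^n$, so the values $k(x)$, $x\in\mathbb F_r$, are uniform and pairwise independent. Given $O^n$, the average in (14) therefore has variance at most $1/r$ and mean
$$\frac1n\sum_{i=1}^n\cos(\omega J_i)\ge1-\frac{\omega^2\Lambda}{2}.$$
By Chebyshev's inequality, (14) is at least $\mu_1-g/4$, except with probability $16/(rg^2)$.

By Hoeffding's inequality, all $r^4$ statistics $\Phi_{k'}$ are within $g/4$ of their conditional means, except with probability $2r^4e^{-rg^2/32}$. For $r>12/g$, these facts and (13) give
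$$\Phi_k\ge\mu_1-g/2=\mu_0+g/2>\Phi_{k'}\qquad\text{for all }k'\neq k.$$
Thus $\Pr(\hat k\ne k)\to0$.

Now consider the second decoding step, with the correct seed. For the transmitted codeword,
$$U_i-\alpha Y_i=\big((1-\alpha)X_i^*-\alpha Z_i\big)-\alpha J_i+\alpha A_i\mathbf 1\{i\in H_k\}.$$
The first term is IID, centered, and independent of $J^n$. Its inner product with $J^n$ is therefore $o(n)$ in probability. The last term has expected energy $O(r)=o(n)$. Since $\|J^n\|^2\le n\Lambda$, the transmitted codeword satisfies (12) with probability tending to one.

A codeword of another message must lie in a ball of volume at most $(2\pi e(d+\delta))^{n/2}$ in order to satisfy (12). Where the first condition in (12) holds, its density is at most $(2\pi e\sigma_U^2)^{-n/2}e^{n\delta/(2\sigma_U^2)}$. By (11) and the union bound, the probability that any such codeword satisfies (12) vanishes.

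*5) Fixing the code.* Let $\mathcal C_k$ consist of the codewords with seed $k$, together with one uniform variable for each $m$ that drives the choice of $L$. Given $\mathcal C_k$, the seed $k$, and $O^n=o$, let $e_k(o,j)$ be the probability under jamming vector $j$ that either $\hat k\ne k$ or the second step applied to $\mathcal C_k$ fails. For fixed $(o,j)$, these $n^2$ variables are independent, because $e_k$ depends only on $\mathcal C_k$.

Pinsker's inequality, applied to the noise $Z^n$, gives
$$|e_k(o,j)-e_k(o,j')|\le\|j-j'\|/\sigma.$$
Take a $(1/n)$-net $\mathcal T$ of the jamming ball with $|\mathcal T|=e^{O(n\log n)}$. For each $o$, apply Hoeffding's inequality with deviation $n^{-1/4}$ at every point of the net. Averaging over $O^n$ then gives
$$\mathrm E_{\mathcal C}\big[P_e^{(n)}\big]\le\mathrm E_{O^n}\Big[\max_{j\in\mathcal T}\frac1{n^2}\sum_k\mathrm E_{\mathcal C}[e_k(O^n,j)]\Big]+n^{-1/4}+|\mathcal T|e^{-2n^{3/2}}+\frac1{n\sigma}.$$
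The maximizing $j$ in the first term is a function of $O^n$ that does not depend on the realized codebook. That term therefore vanishes by Step 4, and the other three vanish as well. Hence there are deterministic codes with $P_e^{(n)}\to0$. ∎

*Converse proof of Theorem 7.* Take codes of rate $R>0$ with $P_e^{(n)}\to0$. Define
$$\gamma_n=\frac{\mathrm E\langle X^n,S^n\rangle}{nT}.$$
Then $X^n-\gamma_nS^n$ has zero expected inner product with $S^n$, and
$$\mathrm E\|X^n-\gamma_nS^n\|^2\le n(P-\gamma_n^2T).\tag{15}$$
In particular, $\gamma_n$ is bounded. Pass to a subsequence along which $\gamma_n\to\gamma$.

First let the jammer send IID Gaussian noise of variance $\Lambda'<\Lambda$. By (2) and Fano's inequality,
$$\begin{aligned}nR&\le I(M;Y^n|S^n)+o(n)\\&\le h(X^n-\gamma_nS^n+J^n+Z^n)-h(J^n+Z^n)+o(n).\end{aligned}$$
Using (15) and the Gaussian bound on entropy, and letting $\Lambda'\to\Lambda$, we obtain
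$$R\le\frac12\log\Big(1+\frac{P-\gamma^2T}{\Lambda+\sigma^2}\Big).\tag{16}$$
Since $R>0$, this also shows that $\gamma^2T<P$.

Next, for any real sequence $\beta_n$, define
$$G^n=X^n+S^n-\beta_nO^n,\qquad\pi_n=\Pr(\|G^n\|^2\le n\Lambda).$$
Let the jammer draw a copy $(M',G'^n)$ of $(M,G^n)$ from its conditional law given $O^n$. It sends $G'^n$ if that vector is admissible, and zero otherwise.

By Jensen's inequality, both vectors are admissible with probability at least $\pi_n^2$. In that case
$$Y^n=G^n+G'^n+\beta_nO^n+Z^n,$$
which is symmetric in the two copies. As in (7), $P_e^{(n)}\ge\frac12(\pi_n^2-|\mathcal M|^{-1})$. Therefore
$$\pi_n\to0\quad\text{for every choice of }\beta_n.\tag{17}$$

Choose $\beta_n=1+\gamma_n$, so that
$$G^n=(X^n-\gamma_nS^n)+(1+\gamma_n)(S^n-O^n).$$
The two terms have zero expected inner product, because $S^n-O^n=(1-\kappa)S^n-\Xi^n$ and $\Xi^n$ is independent of $(X^n,S^n)$. By (15),
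$$n\Lambda(1-\pi_n)\le\mathrm E\|G^n\|^2\le n\,v(\gamma_n).$$
Together with (17), this gives $v(\gamma)\ge\Lambda$.

The function $v$ increases strictly up to $\gamma_0=D/(T-D)\in(0,\infty]$, and decreases strictly after that. There are three cases.

- Suppose that $\gamma<0$. Then $v(0)>\Lambda$, so $0\in\mathcal G$ and $\gamma^*=0$. The claimed bound follows from (16).

- Suppose that $\gamma\ge0$, and that $v(\gamma)>\Lambda$ or $\gamma\neq\gamma_0$. Then $\gamma$ lies in the closure of $\mathcal G$, as is seen by moving it slightly toward $\gamma_0$ if necessary. Hence $\mathcal G$ is nonempty and $\gamma\ge\gamma^*$. The claimed bound again follows from (16).

- Suppose that $\gamma=\gamma_0$ and $v(\gamma_0)=\Lambda$. Then $D<T$ and $\Lambda=P+D/\kappa$. The choice $\beta_n=1/\kappa$ gives $G^n=X^n-\Xi^n/\kappa$. This vector is admissible whenever $\langle X^n,\Xi^n\rangle\ge0$ and $\|\Xi^n\|^2\le n\kappa D$. By the symmetry of $\Xi^n$ and the central limit theorem, $\liminf_n\pi_n\ge\frac14$. This contradicts (17), so the case cannot occur. ∎

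## VII. Concluding Remarks

We have determined the deterministic-code capacity of the jammed AWGN channel with noncausal CSI for all positive values of the parameters. A state known to the transmitter gives full protection against symmetrization for jamming powers up to $P+T$. Beyond that point the transmitter must spend power on amplifying the state, and the capacity falls to zero at $(\sqrt P+\sqrt T)^2$. Neither converse in this paper uses the fact that the encoder is deterministic, so private randomness does not improve the capacities found here.

For DMCs, two cases remain open. One is the boundary value of $\Lambda$ excluded in Theorem 3. The other is that of channels violating (6), on which the jammer may be able to replace a mixture of expensive actions by a cheaper action with the same effect. Theorems 1 and 2 hold for those channels, but we do not know whether either bound is tight in general.
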